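\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}\def\bS{\mathbb S}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\cT{\mathcal T}\def\cX{\mathcal X}\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\size}{size}\DeclareMathOperator{\xdeg}{xdeg}
\DeclareMathOperator{\sxc}{sxc}\DeclareMathOperator{\diag}{diag}

\title[Free Spectrahedrops and Convex Lifts]{Free Spectrahedrops, Convex Lifts of
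Linear Degree, and a Free Projected Lax Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P10, 47L25, 90C22; Secondary 13A50, 46L07, 52A20}
\keywords{linear matrix inequality (LMI), spectrahedrop, matrix convex set,
extension complexity, hyperbolicity cone, matrix semi-invariant}

\begin{document}

\begin{abstract}
This article characterizes projections of free spectrahedra, known as free
spectrahedrops, in terms of ordinary convex algebraic geometry. Let $K$ be a
closed bounded matrix convex set with $0$ in its interior, and let $\cC_K(n)$ be
the $n$-th level of the cone over $K$. We prove that $K$ is a free spectrahedrop
if and only if each $\cC_K(n)$ is an affine image of a convex set whose boundary
lies in a hypersurface of degree $O(n)$. These convex sets may have any dimension.
They need no symmetry, no semidefinite description and no relation to one another.
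The least possible degree, divided by $n$, converges to the least size of a free
linear matrix inequality (LMI) lift of $K$.

In particular, hyperbolic lifts of linear degree can be replaced by a single free
LMI, although the classical projected Lax conjecture is false. The same formula
governs approximation by free spectrahedrops. Linear growth cannot be replaced by
any faster rate.
\end{abstract}

\maketitle

\section{Introduction}

This article asks which matrix convex sets can be described, for matrices of all
sizes at once, by one linear matrix inequality (LMI) with auxiliary variables.
Helton, Klep and McCullough \cite{HKM16,HKM17} introduced these sets, developed
their duality theory, proved a Positivstellensatz for them, and raised the problem
of recognizing them. Without auxiliary variables the model answer is the theorem of
Helton and McCullough \cite{HM12}, by which a bounded convex free basic open
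semialgebraic set is defined by an LMI. We prove a theorem of this type for
projections.

Let $\bS_n$ denote the hermitian $n\times n$ matrices, $\bS_n^g$ the $g$-tuples of
these, and $\bS^g=(\bS_n^g)_n$. Matrices multiply tuples entry by entry. A sequence
$K=(K(n))_n\subseteq\bS^g$ is \textbf{matrix convex} if it is closed under direct
sums and under $X\mapsto V^*XV$ for isometries $V$. We call $K$ a \textbf{matrix
convex body} if moreover each level $K(n)$ is compact and $0$ is interior to $K(1)$.
A \textbf{linear pencil} of size $d$ is an expression
\[
 L(x,y)=A_0+\sum_j A_jx_j+\sum_\ell B_\ell y_\ell,\qquad A_j,B_\ell\in\bS_d .
\]
It is evaluated at tuples of matrices by means of the Kronecker product, and it is
\textbf{homogeneous} if $A_0=0$. The solution set $\cD_L$ of $L(X,Y)\succeq0$ is a
\textbf{free spectrahedron}. Its projection
\[
 \proj_x\cD_L=\{X:\ \exists\,Y\text{ with }L(X,Y)\succeq0\}
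\]
is a \textbf{free spectrahedrop}. Let $\size(K)$ be the least size of a pencil with
$K=\proj_x\cD_L$, and let $\size(K)=\infty$ if there is none.

The \textbf{cone over} a matrix convex body $K$ is given by
\[
 \cC_K(n)=\big\{(T,\,T^{1/2}XT^{1/2}):\ T\succeq0,\ X\in K(n)\big\}
 \subseteq\bS_n^{g+1}.
\]
It determines $K$, which is the slice $T=I$. Its levels are the positive cones of
an operator system (cf.~\cite{FNT17}), and pairs of this form also occur in the
tracial duality theory of \cite{HKM17}.

We measure the levels by a classical quantity. The \textbf{degree} of a closed set
$\Sigma\subseteq\R^D$ is the least degree of a nonzero real polynomial vanishing on
the boundary $\partial\Sigma$. A \textbf{solid} is a closed convex set with
nonempty interior. The \textbf{extension degree} $\xdeg(C)$ of a convex set $C$ is
the least degree of a solid, in any dimension, that has $C$ as an affine image. The
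\textbf{semidefinite extension complexity} $\sxc(C)$ is the least $N$ such that $C$
is an affine image of an ordinary spectrahedron defined by hermitian $N\times N$
matrices. Either number may be infinite. A spectrahedron of size $N$, and more
generally an affine section of the hyperbolicity cone of a polynomial of degree
$N$, has degree at most $N$ in its affine hull (Lemma \ref{lem:limit}). Thus
$\xdeg(C)\le\sxc(C)$.

\subsection{Results on Free Spectrahedrops}
A pencil of size $d$ describes level $n$ by an ordinary LMI of size $dn$. The main
result says that this linear growth, even in its weakest form, characterizes free
spectrahedrops.

\begin{theorem}\label{thm:main}
For a matrix convex body $K$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $K$ is a free spectrahedrop;
\item $\sxc\cC_K(n)=O(n)$;
\item $\cC_K(n)$ is an affine image of an affine section of a hyperbolicity cone of
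degree $O(n)$;
\item there is a constant $c$ with $\xdeg\cC_K(n)\le cn$ for infinitely many $n$.
\end{enumerate}
Moreover, whether or not these conditions hold,
\[
 \lim_{n\to\infty}\frac{\xdeg\cC_K(n)}{n}
 =\lim_{n\to\infty}\frac{\sxc\cC_K(n)}{n}=\size(K).
\]
\end{theorem}

Condition (iv) mentions neither matrix inequalities nor free polynomials, and it
does not limit the number of auxiliary variables. The implication
(iii)$\Rightarrow$(i) is a free form of the \emph{projected Lax conjecture}, which
predicted that every hyperbolicity cone is a projection of a spectrahedron. That
conjecture was recently disproved \cite{OAI26}. By Theorem \ref{thm:main},
hyperbolic lifts of the cones $\cC_K(n)$ cannot improve even the leading constant of
the best free LMI.

\subsection{Results on Approximation and on Single Levels}
A sequence $\cC\subseteq\bS^g$ is a \textbf{free convex cone} if each $\cC(n)$ is a
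convex cone and $V\cC(m)V^*\subseteq\cC(n)$ for all $V\in\C^{n\times m}$. It is
\textbf{proper} if it is levelwise closed and $\cC(1)$ is a solid containing no
line. The cones $\cC_K$ are proper.

For convex sets $C\subseteq C'$, let $\xdeg(C,C')$ be the least extension degree of
a convex set between them. Likewise $\size(K,K')$ is the least size of a pencil with
$K\subseteq\proj_x\cD_L\subseteq K'$. For free convex cones, size is defined using
homogeneous pencils. Theorem \ref{thm:main} is deduced from the following result.

\begin{theorem}\label{thm:sandwich}
If $\cC\subseteq\cC'$ are proper free convex cones, then
\[
 \lim_{n\to\infty}\frac{\xdeg\big(\cC(n),\cC'(n)\big)}{n}=\size(\cC,\cC').
\]
\end{theorem}

\begin{corollary}\label{cor:approx}
Suppose $K$ is a matrix convex body and $t\ge1$. There is a free spectrahedrop
between $K$ and $tK$ if and only if $\xdeg\big(\cC_K(n),\cC_{tK}(n)\big)=O(n)$.
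\end{corollary}

For semidefinite lifts there is also an effective statement, valid at all rates of
growth.

\begin{theorem}\label{thm:level}
Suppose $\cC$ is a proper free convex cone, $n>2m$, and $\sxc\cC(n)=N<\infty$. Then
there is a homogeneous pencil $L$ of size at most $N/(n-2m)$ with
\[
 \proj_x\cD_L(k)=\cC(k)\qquad\text{for all }k\le m .
\]
If $\size(\cC)=d<\infty$, then $\sxc\cC(n)=dn-O(1)$.
\end{theorem}

Thus the levels of $\cC$ have semidefinite representations of polynomial size if
and only if they have free ones of polynomial size.

Example \ref{ex:slow} shows that $O(n)$ in Theorem \ref{thm:main} cannot be replaced
by any faster rate. The theorems concern the cone over $K$. We do not know whether
$\sxc K(n)=O(n)$ alone forces $K$ to be a free spectrahedrop, and Example
\ref{ex:slice} shows that the formula of Theorem \ref{thm:sandwich} fails if bodies
are used in place of cones.

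\subsection{Earlier Work and Methods}
The closest earlier result is due to Dannem\"uller and Netzer \cite{DN25}. They
characterize lifts of operator systems by free factorizations of a slack operator,
extending \cite{GPT13}. Their condition is itself dimension-free, whereas Theorem
\ref{thm:main} produces the dimension-free structure from unrelated data at the
individual levels. Free spectrahedrops are studied further in \cite{BDN23}, and
dimension-free descriptions of other families of convex sets in \cite{LC23}. For
general convex sets, imposing symmetry on a lift can be very costly \cite{KPT12}.

The proof of Theorem \ref{thm:sandwich} has three steps, each using an idea from
elsewhere. First, a lift is linearized by differentiating a semialgebraic section at
a generic point. This idea underlies the obstructions of Scheiderer \cite{Sch18} and
Fawzi \cite{Faw21}. Second, the boundary polynomial is degenerated to one with a
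large symmetry group, as in the construction of generic initial ideals
\cite[\S15.9]{Eis95}. Third, the invariant theory of matrices \cite{DW00,DZ01,SV01}
turns this polynomial into a determinant, which convexity forces to be hermitian.
The analysis of kernel vectors in the last step is in the spirit of
\cite{HM12,HKMV21}.

\subsection{Reader's guide}
Section \ref{sec:prelim} collects facts on cones and on degrees. Sections
\ref{sec:det} and \ref{sec:interp} carry out the third and second steps above.
Section \ref{sec:lifts} contains the first step, a compactness result for lifts, and
the proofs of Theorems \ref{thm:main} and \ref{thm:sandwich}. Theorem
\ref{thm:level} is proved in Section \ref{sec:level}, and Section \ref{sec:ex} is
devoted to examples.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and records the elementary convex geometry used later.

\subsection{Free Convex Cones}
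A free convex cone $\cC$ is closed under direct sums, and $X\in\cC$ if and only if
$X\oplus0\in\cC$. Every tuple is a sum of tuples $x\otimes ww^*$ with $x\in\R^g$.
Hence if $\cC(1)$ has nonempty interior, so does every level. Also, if
$\cC\ne\bS^g$, then no level of $\cC$ is the whole space.

Let $M_k$ denote the complex $k\times k$ matrices. For $A\in M_t^g$ and
$P,Z\in M_k^g$ put
\[
 \Lambda_A(Z)=\sum_jA_j\otimes Z_j,\qquad
 \langle P,Z\rangle=\sum_j\tr(P_j^TZ_j).
\]
Identify vectors $u,v\in\C^t\otimes\C^k$ with their $t\times k$ coefficient matrices
$U,V$. Then
\begin{equation}\label{eq:pair}
 u^*\Lambda_A(Z)v=\langle U^*AV,Z\rangle=\langle A,\overline UZV^T\rangle .
\end{equation}
In particular, if $P\in\bS_t^g$ and $\langle P,\cdot\rangle\ge0$ on $\cC(t)$, then
$\Lambda_P\succeq0$ on every level of $\cC$.

\subsection{Lifts}
A \textbf{lift of size $d$} is a pair $(\cL,\pi)$, where $\cL\subseteq\bS_d$ is a
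real subspace and $\pi:\cL\to\R^g$ is linear. We write $\pi$ also for
$\pi\otimes\mathrm{id}$. The \textbf{shadow} of the lift is the free convex cone
with levels
\[
 \{\pi(Y):\ Y\in\cL\otimes\bS_n,\ Y\succeq0\}.
\]
If the shadow has nonempty interior, then $\pi$ is onto. In that case choose
$A_j\in\cL$ mapping to the standard basis of $\R^g$, and a basis $B_\ell$ of
$\ker\pi$. The shadow is then $\proj_x\cD_L$ for the homogeneous pencil $L$ with
these coefficients.

\begin{lemma}\label{lem:homog}
If $K\subseteq K'$ are matrix convex bodies, then $\cC_K\subseteq\cC_{K'}$ are
proper free convex cones and $\size(K,K')=\size(\cC_K,\cC_{K'})$.
\end{lemma}

\begin{proof}
Since $0\in K$, the set $K$ is closed under conjugation by contractions. By polar
decomposition, $\cC_K$ consists of all $(VV^*,VXV^*)$ with $X\in K$. Hence it is a
free convex cone. It is proper because the levels of $K$ are compact and $K(1)$ has
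interior.

Setting $T=I$ gives $\size(K,K')\le\size(\cC_K,\cC_{K'})$. Conversely, suppose
$K\subseteq\proj_x\cD_L\subseteq K'$, and let $L^h(t,x,y)$ be the homogenization of
$L$. Conjugation by $T^{1/2}$ shows $\cC_K\subseteq\proj_{t,x}\cD_{L^h}$.

Now let $L^h(T,X,Y)\succeq0$. If $T\not\succeq0$, compression yields a scalar
solution $(-1,x,y)$. Adding a solution $(1,x',y')$ with $x'\in K(1)$ shows that
$x+x'$ is a recession direction of the bounded set $\proj_x\cD_L(1)$. So $x'=-x$ for
all $x'\in K(1)$, which is impossible. Thus $T\succeq0$. Adding $\eps$ times a
solution $(I,0,Y_0)$ and conjugating by $(T+\eps I)^{-1/2}$ gives
$(T+\eps I,X)\in\cC_{K'}$. Let $\eps\to0$.
\end{proof}

\subsection{Degrees of Convex Sets}
Closed sets $\Sigma_i\subseteq\R^D$ \textbf{converge} to $\Sigma$ if each point of
$\Sigma$ is a limit of points $x_i\in\Sigma_i$ and every cluster point of such a
sequence lies in $\Sigma$. A sequence of closed convex cones has a subsequence
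converging to a closed convex cone. Decreasing sequences converge to their
intersection, and increasing ones to the closure of their union
\cite[Chapter 4]{RW98}.

\begin{lemma}\label{lem:limit}
\mbox{}
\begin{enumerate}[\rm(1)]
\item Suppose $\Sigma_i\to\Sigma$, and $p_i\to p$ are polynomials of bounded degree
with $p_i=0$ on $\partial\Sigma_i$. Then $p=0$ on $\partial\Sigma$. Hence
$\deg\Sigma\le\liminf\deg\Sigma_i$.
\item The tangent cone $\overline{\bigcup_{s>0}s(\Sigma-a)}$ of a solid $\Sigma$ at
$a\in\Sigma$ has degree at most $\deg\Sigma$.
\item Suppose $\Sigma$ is a solid cone, $p\ne0$ is a form vanishing on
$\partial\Sigma$, and $\Theta$ is an affine map. If $p(\Theta(\cdot)+z)$ has degree
at most $N$ for every $z$, then $\deg\Theta^{-1}(\Sigma)\le N$. In particular
$\deg\Theta^{-1}(\Sigma)\le\deg\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A ball around $x\in\partial\Sigma$ meets both $\Sigma_i$ and its complement for
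large $i$, so it meets $\partial\Sigma_i$. This proves the first claim in (1), and
the second follows by normalizing the $p_i$. Item (2) is a special case.

For (3), choose $e\in\Sigma$ with $p(e)\ne0$. As $\eps\downarrow0$, the sets
$\{x:\Theta(x)+\eps e\in\Sigma\}$ decrease to $\Theta^{-1}(\Sigma)$. The polynomial
$p(\Theta(\cdot)+\eps e)$ vanishes on the boundary of the corresponding set, and it
is nonzero at $0$ for all but finitely many $\eps$. Apply (1). For the last claim,
note that if a polynomial vanishes on the boundary of a cone, then so do its
homogeneous components.
\end{proof}

The next lemma is standard real algebraic geometry; see \cite[\S2.8]{BCR98} for the
dimension theory used.

\begin{lemma}\label{lem:bdry}
Suppose $\Sigma\subsetneq\R^D$ is a solid of finite degree.
\begin{enumerate}[\rm(1)]
\item If $p\ne0$ vanishes on $\partial\Sigma$, then $\Sigma$ is the closure of a
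union of connected components of $\{p\ne0\}$. In particular $\Sigma$ is
semialgebraic.
\item The polynomials vanishing on $\partial\Sigma$ are the multiples of one
squarefree polynomial $p$, the \textbf{boundary polynomial} of $\Sigma$.
\item Call $x\in\partial\Sigma$ \textbf{regular} if the boundary polynomial
satisfies $dp(x)\ne0$. Regular points are dense in $\partial\Sigma$. Near a regular
point $x$ we have $\partial\Sigma=\{p=0\}$, and $y\mapsto dp(x)(y-x)$ does not change
sign on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each component of $\{p\ne0\}$ lies in the interior or in the complement of $\Sigma$,
which gives (1). The boundary is a semialgebraic topological manifold of dimension
$D-1$. So every irreducible component of its Zariski closure has dimension $D-1$,
and its ideal is an intersection of primes of height one. This gives (2).

As $p$ is squarefree, $\{p=0,\ dp=0\}$ has dimension at most $D-2$ and is nowhere
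dense in $\partial\Sigma$. Near a regular point the hypersurface $\{p=0\}$ has two
sides. Neither meets $\partial\Sigma$, so one lies in $\Sigma$ and the other outside
it. Convexity gives the last claim.
\end{proof}

\section{Determinantal Boundaries}\label{sec:det}

This section treats a free convex cone whose own levels have linear degree. The
result is the last step in the proof of Theorem \ref{thm:sandwich}.

\begin{proposition}\label{prop:det}
Suppose $\cD\subsetneq\bS^g$ is a closed free convex cone with nonempty interior,
$d\ge0$ is an integer, and $\deg\cD(k)<(d+1)k$ for all $k$. Then
$\cD=\{X:\Lambda_L(X)\succeq0\}$ for some $L\in\bS_s^g$ with $s\le d$.
\end{proposition}

We use the first fundamental theorem for matrix semi-invariants, due to Derksen and
Weyman \cite{DW00}, Domokos and Zubkov \cite{DZ01}, and Schofield and Van den Bergh
\cite{SV01}.

\begin{theorem}\label{thm:fft}
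The forms of degree $sk$ on $M_k^g$ that are invariant under $X\mapsto aXb$ for all
$a,b\in SL_k(\C)$ are spanned by the functions $X\mapsto\det\Lambda_A(X)$ with
$A\in M_s^g$.
\end{theorem}

\subsection{The Boundary Polynomials}
Let $\cD$ be as in Proposition \ref{prop:det}, and let $p_k$ be the boundary
polynomial of $\cD(k)$. It is a nonconstant form. We regard it also as a complex
polynomial on $M_k^g$.

\begin{lemma}\label{lem:mult}
There are integers $1\le s\le d$ and $k_0\ge1$ such that, with $p_k$ suitably
scaled, the following hold for all $k,l\in k_0\N$:
\begin{align}
 p_k(aXb)&=(\det a\det b)^s\,p_k(X)\qquad(a,b\in M_k),\label{eq:semi}\\
 p_{k+l}(X\oplus Y)&=p_k(X)\,p_l(Y).\label{eq:mult}
\end{align}
\end{lemma}

\begin{proof}
The group $GL_k(\C)$ preserves $\cD(k)$, so $p_k(aXa^*)=\chi(a)p_k(X)$ for a
character $\chi$. It is trivial on $SL_k(\C)$, and considering scalar matrices gives
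$\chi(a)=|\det a|^{2s_k}$, where $s_k=(\deg p_k)/k$. Since $\chi$ is a polynomial in
$a$ and $\overline a$, the number $s_k$ is an integer, and so $1\le s_k\le d$. The
pairs $(a,a^*)$ are Zariski dense in $M_k\times M_k$. Hence \eqref{eq:semi} holds
with $s_k$ in place of $s$.

Write the variable of $p_{k+l}$ in block form, with diagonal blocks $X$ and $Y$.
Suppose a monomial of $p_{k+l}$ has degree $i$ in $X$ and degree $j$ in the
off-diagonal blocks. Taking $a=\tau I_k\oplus I_l$ with $\tau>0$ gives
\begin{equation}\label{eq:count}
 2i+j=2s_{k+l}\,k .
\end{equation}
Apply Lemma \ref{lem:limit}(3) to $\Theta(X)=X\oplus0$. It gives
$s_kk=\deg\cD(k)\le s_{k+l}k$. Thus $s_k$ is nondecreasing, and equal to a constant
$s$ for all $k\ge k_0$.

Let $k,l\ge k_0$. If $p_{k+l}(X\oplus Y)$ vanished identically, then $j>0$ for every
monomial, and the same argument would give $\deg\cD(k)<sk$. So $p_{k+l}(X\oplus Y)$
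is nonzero. It has degree $sk$ in $X$ and $sl$ in $Y$. It vanishes on
$\partial\cD(k)\times\cD(l)$ and on $\cD(k)\times\partial\cD(l)$. By Lemma
\ref{lem:bdry}(2) it is a nonzero constant times $p_k(X)p_l(Y)$.

Finally, fix $E\in\cD(k_0)$ with $p_{k_0}(E)\ne0$. Scale the polynomials so that
$p_{jk_0}(E\oplus\dots\oplus E)=1$ for all $j$. All the constants are then $1$.
\end{proof}

For the rest of the section, $k$ ranges over $k_0\N$ and $E$ is as in this proof.

\begin{lemma}\label{lem:point}
There is an $A\in M_s^g$ such that $p_k(X)=\det\Lambda_A(X)$ for all $k\in k_0\N$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:fft} twice, interchanging the two tuples as in the
reciprocity of \cite{DW00}. Let $R_k$ be the space of $SL_s\times SL_s$-invariant
forms of degree $sk$ on $M_s^g$. It is spanned by the functions
\[
 c_X(A)=\det\Lambda_A(X)=\det\Lambda_X(A),\qquad X\in M_k^g .
\]
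By \eqref{eq:semi}, $p_k$ is a finite sum $\sum_i\gamma_i\det\Lambda_{A^i}$ with
$A^i\in M_s^g$. Define a linear functional on $R_k$ by
$\lambda(f)=\sum_i\gamma_if(A^i)$. Then $\lambda(c_X)=p_k(X)$.

Put $\lambda(1)=1$. Since $c_Xc_Y=c_{X\oplus Y}$, equation \eqref{eq:mult} says that
$\lambda$ is an algebra homomorphism on
\[
 R=\C\oplus\bigoplus_{k\in k_0\N}R_k .
\]
This is the ring of invariants of the reductive group
$SL_s\times SL_s\times\mu$, where $\mu$ is the group of $sk_0$-th roots of unity
acting by scalars. The quotient map of a reductive group action is surjective
\cite[\S2.3]{DK15}. Thus $\lambda$ is evaluation at some $A\in M_s^g$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}
For $B\in M_t^g$ and a subspace $S\subseteq\C^t$, write $B(S)=\sum_jB_jS$. Call $B$
\textbf{expanding} if $\dim B(S)>\dim S$ for every proper nonzero $S$. A tuple is
not expanding exactly when it can be made block triangular, with square diagonal
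blocks, by multiplying on the left and right with invertible matrices. In particular
$B$ is expanding if and only if $B^*$ is. Triangularizing $A$ repeatedly, we obtain
expanding tuples $B^1,\dots,B^r$, whose sizes add up to $s$, with
\begin{equation}\label{eq:factor}
 p_k=\kappa_k\prod_i\det\Lambda_{B^i},\qquad\kappa_k\ne0 .
\end{equation}

\begin{lemma}\label{lem:herm}
Let $B\in M_t^g$ be one of the $B^i$. There are invertible matrices $a,b$ such that
$L=aBb$ is a hermitian tuple and $\Lambda_L\succeq0$ on $\cD$.
\end{lemma}

\begin{proof}
For each $k$ there is a regular point $X\in\partial\cD(k)$ with
$\det\Lambda_B(X)=0$. Otherwise the product of the other factors in
\eqref{eq:factor} would vanish on $\partial\cD(k)$. So would its real and imaginary
parts, which have degree less than $sk$.

At such a point the other factors are nonzero and $\Lambda_B(X)$ has corank one,
because $dp_k(X)\ne0$. Let $v$ and $u$ span the kernels of $\Lambda_B(X)$ and
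$\Lambda_B(X)^*$, and let $V,U\in\C^{t\times k}$ be their coefficient matrices. By
\eqref{eq:pair} there is a $c\ne0$ with
\begin{equation}\label{eq:grad}
 dp_k(X)Z=c\,u^*\Lambda_B(Z)v=\langle c\,U^*BV,Z\rangle .
\end{equation}
Choose $k$ and $X$ so that $\rank U+\rank V$ is as large as possible. We claim that
both ranks equal $t$.

By \eqref{eq:mult}, $X\oplus E$ is a regular boundary point of $\cD(k+k_0)$. The
matrix $\Lambda_B(E)$ is invertible, so the kernel vectors at $X\oplus E$ are
$(v,0)$ and $(u,0)$. Let $\beta$ be any $g$-tuple of $k_0\times k$ matrices. By
\eqref{eq:grad} at $X\oplus E$, the direction
\[
 Z=\begin{pmatrix}0&\beta^*\\ \beta&0\end{pmatrix}
\]
is tangent to the boundary. Take a smooth curve $X(\tau)$ of regular boundary points
with $X(0)=X\oplus E$ and $X'(0)=Z$. For small $\tau$ the other factors in
\eqref{eq:factor} stay nonzero, so $\Lambda_B(X(\tau))$ has corank one. Its kernel is
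spanned by a smooth vector
\[
 v(\tau)=(v,0)+\tau(v_1,v_2)+O(\tau^2).
\]
Differentiating $\Lambda_B(X(\tau))v(\tau)=0$ gives
\begin{equation}\label{eq:v2}
 \Lambda_B(E)v_2=-\Lambda_B(\beta)v .
\end{equation}
The coefficient matrix of $v(\tau)$ is
$\begin{pmatrix}V+O(\tau)&\tau V_2+O(\tau^2)\end{pmatrix}$. For small $\tau\ne0$ its
rank is at least that of $\begin{pmatrix}V&V_2\end{pmatrix}$. The rank belonging to
the kernel of the adjoint does not drop. By maximality, $\ran V_2$ lies in
$S=\ran V$.

The coefficient matrix of $\Lambda_B(\beta)v$ is $\sum_jB_jV\beta_j^T$. Hence, as
$\beta$ varies, the right side of \eqref{eq:v2} fills $B(S)\otimes\C^{k_0}$. So
$\Lambda_B(E)^{-1}$ maps $B(S)\otimes\C^{k_0}$ into $S\otimes\C^{k_0}$, and
$\dim B(S)\le\dim S$. As $B$ is expanding and $S\ne0$, we get $S=\C^t$. The same
argument for $B^*$ gives $\rank U=t$, and the claim is proved.

Let $P=\pm c\,U^*BV$. The functional \eqref{eq:grad} is real on $\bS_k^g$, so $P$ is
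hermitian. By Lemma \ref{lem:bdry}(3) and Euler's identity, the sign can be chosen
so that $\langle P,\cdot\rangle\ge0$ on $\cD(k)$. Then $\Lambda_P\succeq0$ on $\cD$.

Neither the $B_j$ nor the $B_j^*$ have a common kernel, since
$\det\Lambda_B\not\equiv0$. As $U^*$ is injective, the common kernel of the $P_j$ is
$\ker V$. Since $P=P^*$, it is also $\ker U$. Let $J$ be an isometry from $\C^t$ onto
the orthogonal complement of this kernel. Then $UJ$ and $VJ$ are invertible, and
$L=J^*PJ$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:det}}]
Let $L\in\bS_s^g$ be the direct sum of the tuples provided by Lemma \ref{lem:herm}.
Then $\Lambda_L\succeq0$ on $\cD$, and $\det\Lambda_L$ is a nonzero multiple of $p_k$
for $k\in k_0\N$. The convex set $\{X\in\bS_k^g:\Lambda_L(X)\succ0\}$ therefore meets
$\cD(k)$ and avoids $\partial\cD(k)$. So it lies in $\cD(k)$, as does its closure
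$\{X:\Lambda_L(X)\succeq0\}$. The other levels follow by adding a zero summand.
\end{proof}

\section{An Interpolation Theorem}\label{sec:interp}

This section shows that convex cones of linear degree lying between two free convex
cones can be replaced by a free spectrahedron. No symmetry of the given cones is
assumed.

\begin{theorem}\label{thm:interp}
Suppose $\cA\subseteq\cB\subsetneq\bS^g$ are closed free convex cones with nonempty
interior, and $d\ge0$ is an integer. Suppose that for infinitely many $n$ there is a
closed convex cone $\Sigma_n$ with
\[
 \cA(n)\subseteq\Sigma_n\subseteq\cB(n),\qquad\deg\Sigma_n\le(d+1-\eta)n,
\]
where $\eta>0$ is fixed. Then there is an $L\in\bS_s^g$ with $s\le d$ and
\[
 \cA\subseteq\{X:\Lambda_L(X)\succeq0\}\subseteq\cB .
\]
\end{theorem}

A form $p$ on $\bS_n^g$ has \textbf{weight} $\nu\in\mathbb Z_{\ge0}^n$ if
$p(tXt)=t_1^{\nu_1}\cdots t_n^{\nu_n}p(X)$ for all positive diagonal matrices $t$.
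The real and imaginary parts of an $(a,b)$ entry have weight $e_a+e_b$. So a form of
degree $N$ is a sum of components $p_\nu$ of weight $\nu$, with $\sum_a\nu_a=2N$.

\begin{lemma}\label{lem:degen}
Fix $n$ as in Theorem {\rm\ref{thm:interp}} and let $N=\deg\Sigma_n$. There is a
closed convex cone $\Sigma$ between $\cA(n)$ and $\cB(n)$, and a nonzero form $p$ of
degree $N$ vanishing on $\partial\Sigma$, with the following properties. The form $p$
has a single weight $\nu$. If $a\ne b$ and $\nu_a=\nu_b$, then $u\Sigma u^*=\Sigma$
for every elementary matrix $u=I+zE_{ab}$, $z\in\C$.
\end{lemma}

\begin{proof}
Let $\cP$ be the set of nonzero forms of degree $N$ that vanish on the boundary of
some closed convex cone between $\cA(n)$ and $\cB(n)$. It is nonempty. It is
invariant under nonzero scalars and under the substitutions $X\mapsto uXu^*$ with
$u\in GL_n(\C)$. By Lemma \ref{lem:limit}(1), it contains every nonzero limit of its
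elements.

Let $\nu$ be the lexicographically largest weight occurring in any member of $\cP$,
say in $q$. Fix $M>2N$ and let $t=\diag(\tau^{M^{n-1}},\dots,\tau^M,\tau)$. As
$\tau\to\infty$, suitable multiples of $q(tXt)$ converge to $q_\nu$. Hence
$p=q_\nu\in\cP$.

Let $a<b$ and $u=I+zE_{ba}$. The part of $p(uXu^*)$ of degree $j$ in
$(z,\overline z)$ has weight $\nu+j(e_a-e_b)$. For $j\ge1$ this exceeds $\nu$, so the
part vanishes. Thus $p(uXu^*)=p(X)$, and the same holds for every member of $\cP$ of
weight $\nu$. If $\nu_a=\nu_b$, then interchanging the indices $a$ and $b$ turns $p$
into another such member. So $p$ is invariant under $I+zE_{ab}$ as well.

Let $\Sigma$ be a cone witnessing $p\in\cP$. A connected group that fixes $p$
preserves each component of $\{p\ne0\}$. By Lemma \ref{lem:bdry}(1) it preserves
$\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:interp}}]
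Take $\Sigma,p,\nu$ from Lemma \ref{lem:degen}. Since
$\sum_a\nu_a\le2(d+1-\eta)n$, at least $\eta n/(d+1)$ indices have $\nu_a\le2d+1$.
Therefore some value $\nu_*\le2d+1$ is taken by
\[
 r\ge\frac{\eta n}{2(d+1)^2}
\]
indices. After a permutation we may assume that these are $1,\dots,r$. For $k\le r$
define
\[
 \cD_n(k)=\{X\in\bS_k^g:\ X\oplus0\in\Sigma\}.
\]
This is a closed convex cone between $\cA(k)$ and $\cB(k)$. The form $p$ has degree
at most $\nu_*k/2$ in the entries of the upper left $k\times k$ block. So Lemma
\ref{lem:limit}(3) gives
\[
 \deg\cD_n(k)\le\big(d+\tfrac12\big)k .
\]

Elementary matrices generate $SL_r(\C)$. Hence the cone $\cD_n(r)$ is invariant
under conjugation by $SL_r(\C)$, and so by $GL_r(\C)$. Being closed, it is mapped
into itself by conjugation with any $r\times r$ matrix. It follows that
\[
 V\cD_n(k)V^*\subseteq\cD_n(l)\qquad\text{for }k,l\le r,\ V\in\C^{l\times k}.
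\]

Now let $n\to\infty$, so that $r\to\infty$. Along a subsequence, $\cD_n(k)$
converges to some $\cD(k)$ for every $k$. The limit $\cD$ is a closed free convex
cone between $\cA$ and $\cB$. By Lemma \ref{lem:limit}(1),
$\deg\cD(k)\le(d+\frac12)k$. Proposition \ref{prop:det} completes the proof.
\end{proof}

\section{Convex Lifts}\label{sec:lifts}

This section removes the projections, and then proves the main theorems.

\subsection{Linearization}
For $X\in\bS_m^g$ define $\Phi_X:\bS_m\to\R^g$ by
$\Phi_X(\rho)=(\tr(X_j^T\rho))_j$. We write $\Phi_X$ also for
$\Phi_X\otimes\mathrm{id}$ on $\bS_m\otimes\bS_k=\bS_{mk}$. For $H\in\C^{k\times m}$
and $h=\sum_ce_c\otimes He_c$,
\begin{equation}\label{eq:Phi}
 \Phi_X(hh^*)=HXH^* .
\end{equation}

\begin{proposition}\label{prop:lin}
Suppose $\cC\subseteq\cC'$ are closed free convex cones, $X\in\cC(m)$, $n>m$, and
$\xdeg(\cC(n),\cC'(n))=N<\infty$. Then there is a closed convex cone
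$\Sigma'\subseteq\bS_m\otimes\bS_{n-m}$ of degree at most $N$ that contains all
positive semidefinite matrices and satisfies $\Phi_X(\Sigma')\subseteq\cC'(n-m)$.
\end{proposition}

\begin{proof}
Let $\Sigma\subseteq\R^D$ be a solid of degree $N$, and let $\varpi$ be an affine map
with $\cC(n)\subseteq\varpi(\Sigma)\subseteq\cC'(n)$. Write $\varpi_0$ for its linear
part. As $\Sigma$ is semialgebraic, there is a semialgebraic map
\[
 \alpha:\C^{n\times m}\to\Sigma,\qquad\varpi(\alpha(V))=VXV^* .
\]
A semialgebraic map is smooth on a dense open set \cite{BCR98}. Fix a point $V_0$ of
this set. Let $\Sigma_0$ be the tangent cone of $\Sigma$ at $\alpha(V_0)$, so that
$\deg\Sigma_0\le N$. The second order Taylor term of $\alpha$ at $V_0$ is the real
quadratic map
\[
 Q(H)=\lim_{\tau\to0}\frac1{\tau^2}
 \Big(\frac{\alpha(V_0+\tau H)+\alpha(V_0-\tau H)}2-\alpha(V_0)\Big).
\]
Convexity of $\Sigma$ gives $Q(H)\in\Sigma_0$. Also $\varpi_0(Q(H))=HXH^*$.

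Choose an isometry $R:\C^{n-m}\to\C^n$ with $R^*V_0=0$, and put
$\sigma(z)=R^*\varpi_0(z)R$. For $z\in\Sigma$,
\[
 \sigma\big(z-\alpha(V_0)\big)=R^*\varpi(z)R\in\cC'(n-m).
\]
Hence $\sigma(\Sigma_0)\subseteq\cC'(n-m)$.

For $H\in\C^{(n-m)\times m}$, the quadratic map $\frac12\big(Q(RH)+Q(iRH)\big)$ is
unchanged by $H\mapsto iH$. So its coordinates are hermitian forms in $H$, and it
equals $\Theta(hh^*)$ for a linear map $\Theta:\bS_m\otimes\bS_{n-m}\to\R^D$. We have
$\Theta(hh^*)\in\Sigma_0$ and $\sigma(\Theta(hh^*))=HXH^*$. By \eqref{eq:Phi},
$\sigma\circ\Theta=\Phi_X$. The cone $\Sigma'=\Theta^{-1}(\Sigma_0)$ therefore has
the required properties; its degree is at most $N$ by Lemma \ref{lem:limit}(3).
\end{proof}

\subsection{Compactness}
The next result allows lifts of bounded size to be passed to a limit. The rescaling
in its proof is a version of that of Bri\"et, Dadush and Pokutta \cite{BDP15}.

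\begin{proposition}\label{prop:compact}
Suppose $\cC'$ is a proper free convex cone and $\cX$ is a nonempty set of nonzero
tuples in $\cC'$. Assume that for every finite $F\subseteq\cX$ and every $m$ there is
a lift of size at most $d$ whose shadow contains $F$ and has its $m$-th level inside
$\cC'(m)$. Then there is a lift of size at most $d$ whose shadow contains $\cX$ and
is contained in $\cC'$.
\end{proposition}

\begin{proof}
Choose a linear functional $f$ that is positive on $\cC'(1)\setminus\{0\}$. For a
nonzero $X\in\cC'$, the number $|X|=f(\tr X_1,\dots,\tr X_g)$ is positive.

Fix a nonempty $F$ and $m$, and let $(\cL,\pi)$ be a corresponding lift. The levels
$k\le m$ of its shadow also lie in $\cC'$. For $X\in F$ choose $Y_X\succeq0$ with
$\pi(Y_X)=X$, and put
\[
 y_X=\frac{(\mathrm{id}\otimes\tr)(Y_X)}{|X|}\in\cL .
\]
Then $y_X\succeq0$ and $f(\pi(y_X))=1$. Let $W$ be the sum of the ranges of the
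$y_X$. Each $Y_X$ is supported on $W$ in its first tensor factor. So we may replace
$\cL$ by its subspace of matrices supported on $W$, and regard these as matrices on
$W$.

Let $y_0$ maximize the determinant on the convex hull of the $y_X$. It is positive
definite, and after a congruence we may assume $y_0=I$. Maximality gives
$\tr(y_X-I)\le0$. Thus
\[
 I\in\cL,\qquad f(\pi(I))=1,\qquad\tr Y_X\le d\,|X|\quad(X\in F).
\]
If $y\in\cL$ and $\|y\|\le1$, then $\pi(I)\pm\pi(y)$ lie in the compact set
$\{x\in\cC'(1):f(x)\le2\}$. Hence $\|\pi\|$ is bounded independently of $F$ and $m$.

Extend $\pi$ by zero on $\cL^\perp$. Take limits along an ultrafilter containing the
tails of the directed set of pairs $(F,m)$. The size and $\dim\cL$ are constant along
the ultrafilter, and the subspaces $\cL$, the maps $\pi$ and each $Y_X$ converge. The
shadow of the limit $(\cL_\infty,\pi_\infty)$ contains $\cX$.

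Suppose $Y\in\cL_\infty\otimes\bS_n$ is positive semidefinite and $\eps>0$. Then
$Y+\eps I$ is a limit of positive definite elements of the spaces $\cL\otimes\bS_n$.
So $\pi_\infty(Y+\eps I)\in\cC'(n)$. Letting $\eps\to0$ gives
$\pi_\infty(Y)\in\cC'(n)$.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem {\rm\ref{thm:sandwich}}]
If $L$ is a homogeneous pencil of size $d$, then $\cD_L(n)$ is a spectrahedron of
size $dn$. By Lemma \ref{lem:limit}(3) it has degree at most $dn$ in its span. Hence
\[
 \xdeg\big(\cC(n),\cC'(n)\big)\le n\,\size(\cC,\cC').
\]
It remains to suppose that $c=\liminf_n\xdeg(\cC(n),\cC'(n))/n$ is finite, and to
show that $\size(\cC,\cC')\le d$, where $d=\lfloor c\rfloor$.

Let $X\in\cC(m)$ be nonzero. Regarding $\bS_m$ as $\R^{m^2}$, consider the closed
free convex cones
\[
 \cA(k)=\{\rho\in\bS_m\otimes\bS_k:\rho\succeq0\},\qquad
 \cB(k)=\{\rho\in\bS_m\otimes\bS_k:\Phi_X(\rho)\in\cC'(k)\}.
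\]
By \eqref{eq:Phi}, $\cA\subseteq\cB$. The cone $\cB$ is not everything, because
$\Phi_X\ne0$ and $\cC'(1)$ contains no line. Since $c<d+1$ and $n/(n-m)\to1$,
Proposition \ref{prop:lin} supplies the hypothesis of Theorem \ref{thm:interp}. We
obtain a linear map $\psi:\bS_m\to\bS_s$, with $s\le d$, such that at every level
\[
 \rho\succeq0\ \Longrightarrow\ (\psi\otimes\mathrm{id})(\rho)\succeq0
 \ \Longrightarrow\ \Phi_X(\rho)\in\cC' .
\]
If $\psi(\rho)=0$, then $\pm\Phi_X(\rho)\in\cC'(1)$, so $\Phi_X(\rho)=0$. Hence
\[
 \cL=\psi(\bS_m),\qquad\pi(\psi(\rho))=\Phi_X(\rho)
\]
defines a lift of size at most $d$. Its shadow lies in $\cC'$, and it contains $X$ by
\eqref{eq:Phi} with $H=I$.

Taking $X$ to be a direct sum, we see that each finite subset of $\cC$ lies in such a
shadow. By Proposition \ref{prop:compact}, a single lift of size at most $d$ has its
shadow between $\cC$ and $\cC'$. Thus $\size(\cC,\cC')\le d$.
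\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}} and Corollary {\rm\ref{cor:approx}}]
By Lemma \ref{lem:homog},
\[
 \xdeg\cC_K(n)\le\sxc\cC_K(n)\le n\,\size(\cC_K)=n\,\size(K).
\]
Theorem \ref{thm:sandwich} with $\cC=\cC'=\cC_K$ now gives both limits. It also gives
(iv)$\Rightarrow$(i), and the display gives (i)$\Rightarrow$(ii). The positive
semidefinite cone is the hyperbolicity cone of the determinant, so
(ii)$\Rightarrow$(iii). A closed hyperbolicity cone is a solid cone on whose boundary
the hyperbolic polynomial vanishes. So (iii)$\Rightarrow$(iv) by Lemma
\ref{lem:limit}(3).

The corollary is Theorem \ref{thm:sandwich} for $\cC_K\subseteq\cC_{tK}$, combined
with Lemma \ref{lem:homog}.
\end{proof}

\section{Semidefinite Lifts of a Single Level}\label{sec:level}

This section proves Theorem \ref{thm:level}. Sections \ref{sec:det} and
\ref{sec:interp} are replaced by a lemma of linear algebra, based on a standard
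argument about locally linearly dependent operators (cf.~\cite{BS99}).

\begin{lemma}\label{lem:lld}
Let $\cT$ be a complex vector space of real-linear maps $\C^n\to\C^N$, and let
$r\ge1$. There are $w_1,\dots,w_r\in\C^n$ such that $\dim\Pi\cT\le N/r$, where $\Pi$
is the orthogonal projection onto $(\cT w_1+\dots+\cT w_r)^\perp$.
\end{lemma}

\begin{proof}
Given $w_1,\dots,w_{i-1}$, let $\Pi_{i-1}$ be the corresponding projection, with
$\Pi_0=I$. Choose $w_i$ to maximize $\delta_i=\dim\Pi_{i-1}\cT w_i$. Then
$\sum_i\delta_i\le N$.

Suppose $T\in\cT$ and $\Pi_{i-1}Tw_i=0$. We claim that $\Pi_iT=0$. If not, choose $w$
with $\Pi_iTw\ne0$, and choose $T_1,\dots,T_{\delta_i}\in\cT$ so that the vectors
$\Pi_{i-1}T_lw_i$ are independent. For small real $\tau\ne0$, the vectors
$\Pi_{i-1}T_l(w_i+\tau w)$ together with $\Pi_{i-1}T(w_i+\tau w)=\tau\Pi_{i-1}Tw$ are
independent. This contradicts the choice of $w_i$.

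The claim gives $\dim\Pi_r\cT\le\dim\Pi_i\cT\le\delta_i$ for every $i$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:level}}]
Write $\cC(n)=\varpi(\Sigma)$, where $\Sigma=\{z:M(z)\succeq0\}$ and $M$ is an affine
map into $\bS_N$. If a linear functional $\ell$ is nonnegative on $\cC(n)$, then
there is a $b\in M_N$ with
\begin{equation}\label{eq:dual}
 \ell(\varpi(z))=\tr\big(bM(z)b^*\big)\qquad(z\in\Sigma).
\end{equation}
To see this, restrict $M$ to the affine hull of $\Sigma$ and compress it to its range
at a relative interior point. The LMI becomes strictly feasible. The minimum of
$\ell\circ\varpi$ on $\Sigma$ is $0$, so semidefinite duality gives \eqref{eq:dual};
cf.~\cite{GPT13}.

Let $F\subseteq\cC(m)$ be finite. For $X\in F$ choose a semialgebraic map
$\alpha_X:\C^{n\times m}\to\Sigma$ with $\varpi(\alpha_X(V))=VXV^*$, and put
$a_X=(M\circ\alpha_X)^{1/2}$. Choose a point $V_0$ at which all the $a_X$ are
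differentiable. Write the derivative there as $D_X^++D_X^-$, with $D_X^+$ linear and
$D_X^-$ conjugate linear. Let $\cT^\pm$ be the complex span of the maps
\[
 w\mapsto D_X^\pm(we_c^T)\xi\qquad(X\in F,\ c\le m,\ \xi\in\C^N).
\]
Apply Lemma \ref{lem:lld} to $\cT=\cT^+\oplus\cT^-$ with $r=n-2m$. Choose
$U\in\C^{m\times n}$ with $UU^*=I$, $UV_0=0$ and $Uw_i=0$ for all $i$. This is
possible because $m+r=n-m$.

Let $P\in\bS_m^g$ satisfy $\langle P,\cdot\rangle\ge0$ on $\cC(m)$. Take $b$ as in
\eqref{eq:dual} for $\ell(Z)=\langle P,UZU^*\rangle$. In the Hilbert--Schmidt norm,
\[
 \langle P,(UV)X(UV)^*\rangle=\|b\,a_X(V)\|^2 .
\]
In particular $b\,a_X(V_0)=0$. Put $V=V_0+\tau G$, divide by $\tau^2$ and let
$\tau\to0$. Averaging the results for $G$ and $iG$ gives
\begin{equation}\label{eq:lin}
 \langle P,(UG)X(UG)^*\rangle=\|bD_X^+(G)\|^2+\|bD_X^-(G)\|^2 .
\end{equation}
The choice $G=w_ie_c^T$ shows that $b$ annihilates $\cT w_i$. Hence $b=b\Pi$.

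Choose bases $w\mapsto T_l^+w$ of $\Pi\cT^+$ and $w\mapsto T_l^-\overline w$ of
$\Pi\cT^-$, where the $T_l^\pm$ are matrices. Their total number $s$ is at most
$N/r$. Expanding in these bases gives $m\times N$ matrices $A^\pm_{X,l}$ with
\[
 \Pi D_X^+(G)=\sum_lT_l^+GA^+_{X,l},\qquad
 \Pi D_X^-(G)=\sum_lT_l^-\,\overline{GA^-_{X,l}} .
\]
Substitute $G=U^*H$ in \eqref{eq:lin}, and take the complex conjugate inside the
second norm. With $B^+_{P,l}=bT_l^+U^*$ and $B^-_{P,l}=\overline{bT_l^-}\,U^*$, we
obtain for all $H\in M_m$
\begin{equation}\label{eq:fact}
 \langle P,HXH^*\rangle=\sum_\pm\Big\|\sum_lB^\pm_{P,l}HA^\pm_{X,l}\Big\|^2
 =\tr\big(Q_P(I\otimes H)Y_X(I\otimes H)^*\big).
\end{equation}
Here
\[
 Y_X=\bigoplus_\pm\big(A^\pm_{X,l}A^{\pm*}_{X,l'}\big)_{l,l'},\qquad
 Q_P=\bigoplus_\pm\big(B^{\pm*}_{P,l}B^\pm_{P,l'}\big)_{l,l'}
\]
are positive semidefinite elements of $\bS_s\otimes\bS_m$.

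Let $\cM\subseteq\R^g\oplus\bS_s$ be the span of the pairs
$\big(\xi^*X\xi,(I\otimes\xi)^*Y_X(I\otimes\xi)\big)$, with $X\in F$ and
$\xi\in\C^m$. Then $(X,Y_X)\in\cM\otimes\bS_m$. Equation \eqref{eq:fact} for matrices
$H$ of rank one shows that $\langle P,Z\rangle=\tr(Q_PY)$ for all
$(Z,Y)\in\cM\otimes\bS_m$ and all $P$ as above. Thus $Y\succeq0$ implies
$Z\in\cC(m)$, and $Y=0$ implies $Z=0$. So $\cM$ is the graph of a lift of size $s$.
Its shadow contains $F$ and lies in the proper free convex cone
\[
 \cC'=\{Z:\ VZV^*\in\cC(m)\text{ for all matrices $V$ with $m$ rows}\}.
\]
Since $\cC'(k)=\cC(k)$ for $k\le m$, Proposition \ref{prop:compact} with
$\cX=\cC(m)\setminus\{0\}$ proves the first assertion.

Now suppose $\size(\cC)=d<\infty$. By Proposition \ref{prop:compact} again, there is
an $m$ such that no shadow of a lift of size less than $d$ has $\cC(m)$ as its $m$-th
level. The same is then true of homogeneous pencils $L$ of size less than $d$, since
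$\cC(1)$ contains no line and so $L(x,y)\mapsto x$ defines a lift. Therefore
$d(n-2m)\le\sxc\cC(n)\le dn$ for all $n$.
\end{proof}

\section{Examples}\label{sec:ex}

The examples in this section mark out the scope of the main theorems.

\begin{example}
The limit in Theorem \ref{thm:main} is not visible at the first level. The ball
$K=\{X:\sum_{j=1}^gX_j^2\preceq I\}$ has $\xdeg\cC_K(1)\le2$ for every $g$. A lift of
$\cC_K$ of size $d$ maps a subspace of $\bS_d$ onto $\R^{g+1}$, so $d^2\ge g+1$. Hence
\[
 \xdeg\cC_K(n)\ge\big(\sqrt{g+1}-o(1)\big)\,n .
\]
The same bound holds for every matrix convex body in $g$ variables. It does not come
from counting dimensions at level $n$, since a solid of degree two can have any
dimension.
\end{example}

\begin{example}\label{ex:slice}
Let $K=\{X:-I\preceq X\preceq I\}$. If $j\ge1$ and $4^j\ge n$, then the convex set
$\{X\in\bS_n:\tr X^{2j}\le n\}$ lies between $K(n)$ and $2K(n)$. So
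$\xdeg(K(n),2K(n))=O(\log n)$, whereas $\size(K,2K)\ge1$. Thus the formula of Theorem
\ref{thm:sandwich} requires the passage to cones.
\end{example}

\begin{example}\label{ex:slow}
Let $\omega(n)\to\infty$. We construct a matrix convex body $K\subseteq\bS^4$ that is
not a free spectrahedrop, although $\sxc\cC_K(n)\le n\,\omega(n)$ for all large $n$.
The construction uses symmetries (hermitian unitaries) with scalar sum. These go back
to \cite{KRS02} and serve as dimension witnesses in \cite{MPS24}.

Let $q\ge3$ be odd and $T=\diag(2-4i/q)_{i=0}^{q-1}$. The spectrum of $T$ consists of
$2$ and pairs $\pm\lambda$. That of $(2/q)I-T$ consists of $0$ and pairs
$\pm\lambda$. In all cases $|\lambda|\le2$, and $\diag(\lambda,-\lambda)$ is a sum of
two real reflections. Hence there is a $4$-tuple $\Omega^q$ of $q\times q$ symmetries,
with real algebraic entries, such that $\sum_j\Omega^q_j=(2/q)I$.

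Let $\cQ=\{X\in\bS^4:\|X_j\|\le1\}$ and $\cQ_q=\{A\in\cQ:\sum_jA_j=(2/q)I\}$. Define
\[
 \phi_q(X)=\sup_{A\in\cQ_q}\lambda_{\max}\big(\Lambda_A(X)\big).
\]
By compression, it suffices to take $A$ of the same size as $X$. So the supremum is
attained, and $\phi_q$ is continuous on each level. Clearly $\phi_q\le4$ on $\cQ$,
and $\lambda_{\max}(\Lambda_{\Omega^q}(\Omega^q))=4$. We need two further facts.

First, $\phi_q<4$ on $\cQ(k)$ when $k<q$. Indeed, suppose $v^*\Lambda_A(X)v=4$ for a
unit vector $v$. Compressing $A$ and $X$ to the supports of $v$, we may assume that
the coefficient matrix $V$ is invertible, of size $l\le k$. Then $A_jVX_j^T=V$ for
each $j$. Taking determinants shows that each $A_j$ is a symmetry. So
$2l/q=\sum_j\tr A_j$ is an integer, and $l\ge q$.

Second, $\phi_q(\Omega^{q'})\le4-\frac12(1/q-1/q')^2$. Indeed, for a unit vector $v$
and $A\in\cQ_q$, the vectors $\Delta_j=(A_j\otimes I-I\otimes\Omega^{q'}_j)v$ satisfy
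\[
 \Big|\frac2q-\frac2{q'}\Big|^2=\Big\|\sum_j\Delta_j\Big\|^2
 \le4\sum_j\|\Delta_j\|^2\le4\big(8-2v^*\Lambda_A(\Omega^{q'})v\big).
\]

We can therefore choose algebraically independent numbers $c_q\in(1,4)$ such that
$\phi_q\le c_q$ on $\cQ(k)$ for all $k<q$, and $\phi_q(\Omega^{q'})\le c_q$ for all
$q'\ne q$. For an infinite set $J$ of odd integers $q\ge3$, let
\[
 K=\{X\in\cQ:\ \phi_q(X)\le c_q\text{ for all }q\in J\}.
\]
This is a matrix convex body.

The inequality $\phi_q(X)\le c_q$ says that $c_qI-\sum_jX_ja_j$, as a pencil in the
variables $a$, is positive semidefinite on $\cQ_q$. We apply the Convex
Positivstellensatz \cite[Theorem 1.1]{HKM12} on the hyperplane $\sum_ja_j=2/q$. It
says that this holds exactly when the pencil equals
\[
 Y_0+\sum_j(1+a_j)Y_j^++\sum_j(1-a_j)Y_j^-
\]
on that hyperplane, with $Y_0,Y_j^\pm\succeq0$. Equivalently, there are hermitian
$W_1,\dots,W_4,Z$ with
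\[
 W_j\pm(X_j+Z)\succeq0,\qquad c_qI+\tfrac2qZ-\sum_jW_j\succeq0 .
\]
This is an LMI of size $9$. At level $n$ only the constraints with $q\le n$ matter.
By Lemma \ref{lem:homog},
\[
 \sxc\cC_K(n)\le n\big(8+9\,|J\cap[1,n]|\big).
\]
If $J$ is sparse enough, this is at most $n\,\omega(n)$ for large $n$.

On the other hand, $(c_q/4)\Omega^q\in K$ for $q\in J$, so
\[
 c_q=\max\{\lambda_{\max}(\Lambda_{\Omega^q}(X)):\ X\in K(q)\}.
\]
Suppose $K=\proj_x\cD_L$. By the Tarski--Seidenberg theorem, each $c_q$ with $q\in J$
is algebraic over the field generated by the real and imaginary parts of the entries
of $L$. That field has finite transcendence degree, a contradiction.
\end{example}

\end{document}
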